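\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{maintheorem}[subsubsection]{Main Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{ques}[subsubsection]{Question}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frz}{\mathfrak{z}}

\newcommand{\Ad}{\textup{Ad}}
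\newcommand{\ad}{\textup{ad}}
\newcommand{\gr}{\textup{gr}}
\newcommand{\Gr}{\textup{Gr}}
\newcommand{\hgt}{\textup{ht}}
\newcommand{\pdeg}{\operatorname{pdeg}}
\newcommand{\Rep}{\textup{Rep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\textup{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\upH}{\textup{H}}

\title[Hodge numbers of exceptional local systems]{Motivic local systems with exceptional monodromy\\ and their Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D07, 20G41, 17B22}
\keywords{exceptional groups, rigid local systems, Hodge numbers, abelian ideals}

\begin{document}

\begin{abstract}
For $G$ of type $E_7$ or $E_8$ we deform the rigid triple proposed by Yun in a family indexed by a maximal torus, and we compute the Hodge structures in this family. The answer is an exceptional analogue of the interlacing formula for hypergeometric equations. The Hodge cocharacter is $\rho-\sum_{\alpha\in\fra}\alpha$, where $\fra$ runs through all abelian ideals of a Borel subalgebra. Each of these cocharacters is realized by infinitely many Zariski dense local systems of geometric origin. As an application we find $256$ rigid $E_8$-local systems with the same local monodromy, among which the Hodge level goes from $4$ to $58$.
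\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Serre's question with prescribed Hodge numbers}
Serre \cite[Section 8.8]{Serre} asked whether $G_2$ and $E_8$ are motivic Galois groups. For $\ell$-adic realizations this was settled by Dettweiler and Reiter \cite{DR} and by Yun \cite{Yun}. Both papers construct local systems of geometric origin on $X=\PP^1-\{0,1,\infty\}$ and then specialize them. A motive determines a cocharacter as well as a group, and this paper is about the cocharacter.

\subsubsection{Hodge cocharacters}
Let $G$ be a complex simple adjoint group. A $G$-local system $\calE$ on $X$ is a homomorphism $\pi_1(X)\to G$, taken up to conjugacy. It is {\em semisimple} if the Zariski closure of its image is reductive, {\em irreducible} if the image lies in no proper parabolic subgroup, and {\em dense} if the image is Zariski dense. It is {\em cohomologically rigid} if $\upH^1(\PP^1,j_*\Ad\,\calE)=0$, where $j:X\hookrightarrow\PP^1$.

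By a variation of Hodge structure on $\calE$ we mean a polarizable complex variation of weight $0$ on $\calE_V$ for each $V\in\Rep(G)$, functorial and compatible with tensor products. Its {\em Hodge cocharacter} $\mu$ acts on $H^{p,-p}$ by $z^{-p}$ and is well defined up to conjugacy. If $\calE$ is dense, Griffiths transversality forces the dominant conjugate of $\mu$ to take only the values $0$ and $1$ on simple roots (see \cite{Robles}).

\begin{ques}[cf. \cite{GGK}]\label{q:main}
Which of these cocharacters belong to dense local systems of geometric origin?
\end{ques}

In type $A$ they all do, because the Hodge numbers of hypergeometric local systems are given by an interlacing formula. We prove such a formula for $E_7$ and $E_8$.

\subsection{Main results}
From now on $G$ is adjoint of type $E_7$ or $E_8$, of rank $r$. Fix a maximal torus and a Borel subgroup $T\subset B$. Give the roots square length $2$ and identify them with the coroots. Then the cocharacter lattice of $T$ is the weight lattice $\Lambda$. Let $\rho\in\Lambda$ be half the sum of the positive roots. For $t\in\Lambda_\RR$ define $e(t)\in T$ by $\alpha(e(t))=\exp(2\pi i(\alpha,t))$.

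Let $\calA=\{t\in\Lambda_\RR\mid 0\leq(\alpha,t)\leq1\text{ for all }\alpha>0\}$ be the closed alcove. We call the hyperplanes $(\alpha,t)=\frac12$ the {\em walls}. They cut the interior of $\calA$ into {\em chambers}. For $t\in\calA$ on no wall, put
\begin{equation*}
\fra(t)=\{\alpha>0\mid(\alpha,t)>\tfrac12\}.
\end{equation*}
These are the roots of an abelian ideal of the Lie algebra of $B$. By Peterson's theorem \cite{Kos98,CP}, this gives a bijection from the $2^r$ chambers to the set of all abelian ideals.

Let $C_0\subset G$ be the class of split Cartan involutions, and let $C_\infty$ be the unipotent class $4A_1$.

\begin{maintheorem}\label{th:main}
For each $s\in T$ there is a unique semisimple $G$-local system $\calE_s$ on $X$ whose local monodromy lies in $C_0$ at $0$, lies in $\overline{C}_\infty$ at $\infty$, and has semisimple part conjugate to $s^{-1}$ at $1$. Moreover:
\begin{enumerate}
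\item $\calE_s$ is irreducible if and only if no root takes the value $-1$ on $s$. In that case it is cohomologically rigid, its monodromy at $\infty$ lies in $C_\infty$, and its monodromy at $1$ is regular. It is dense for all $s$ in a nonempty Zariski open subset of $T$.
\item If $t\in\calA$ lies on no wall, then $\calE_{e(t)}$ carries a unique variation of Hodge structure, and its Hodge cocharacter is
\begin{equation}\label{formula}
\rho-\sum_{\alpha\in\fra(t)}\alpha .
\end{equation}
\end{enumerate}
\end{maintheorem}

The main point is part (2). Here are some values of \eqref{formula} for $E_8$, in Bourbaki's numbering.

\begin{center}
\begin{tabular}{|c|c|}
\hline
Abelian ideal & Hodge cocharacter, up to conjugacy\\ \hline
zero & $\rho$\\ \hline
the $k$ highest roots, $1\leq k\leq5$ & $\rho-\omega_{9-k}$\\ \hline
the $28$ roots of height $>15$ & $\omega_1$\\ \hline
\end{tabular}
\end{center}

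\begin{cor}\label{c:motivic}
For every abelian ideal $\fra$ there are infinitely many dense $G$-local systems of geometric origin on $X$ with Hodge cocharacter $\rho-\sum_{\alpha\in\fra}\alpha$. In particular, the Hodge numbers $(14,64,92,64,14)$ occur for $E_8$ in rank $248$, and the Hodge numbers $(7,35,49,35,7)$ occur for $E_7$ in rank $133$.
\end{cor}

\subsubsection{Application to rigidity}
An irreducible cohomologically rigid $\textup{GL}_n$-local system is determined by its local monodromy \cite{Katz}, and so are its Hodge numbers up to a shift. For $E_8$ not even the Hodge numbers are determined.

\begin{cor}\label{c:256}
There are $256$ pairwise non-isomorphic $E_8$-local systems on $X$ which have the same local monodromy, and which are all dense, cohomologically rigid and of geometric origin. They are indexed by the abelian ideals $\fra$, and their Hodge cocharacters are $\rho-\sum_{\alpha\in\fra}\alpha$. In the adjoint representation one of them has Hodge level $4$ and another has Hodge level $58$.
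\end{cor}

\subsubsection{Known cases}
For hypergeometric equations, Beukers and Heckman \cite{BH} found the signature of the invariant Hermitian form. The formula for the Hodge numbers was conjectured by Corti and Golyshev \cite{CG} and proved by Fedorov \cite{Fedorov}. Dettweiler and Sabbah \cite{DS} showed how to follow Hodge numbers through Katz's algorithm, and treated a local system of type $G_2$ in this way. Their method needs rigidity as a $\textup{GL}_n$-local system.

When $s=1$ the monodromy at $1$ is regular unipotent, and our three classes are those that Yun predicted for his local systems in \cite{Yun}. Guralnick and Malle \cite{GM} proved that this triple is rigid in $E_8$, using the character theory of finite reductive groups. F{\ae}rgeman \cite{Faergeman} proved that irreducible rigid $G$-local systems on curves with quasi-unipotent local monodromy are of geometric origin; this is the source of geometric origin in both corollaries. For $E_6$, infinitely many local systems of geometric origin were constructed from cubic threefolds by Kr\"amer, Litt and Maculan \cite{KLM}.

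\subsection{The case of type $A_1$}
The shape of \eqref{formula} can be seen in $\PGL_2$. Put $u=(\alpha,t)\in[0,1]$ and
\begin{equation*}
a=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad b=\begin{pmatrix}1&2\cos\pi u\\0&1\end{pmatrix}.
\end{equation*}
The eigenvalues of $ab$ are $e^{\pm\pi iu}$, and for $u=1/n$ with $n\geq3$ these matrices generate Hecke's triangle group. The local system is reducible only at $u=\frac12$, where $b$ becomes trivial. As $u$ passes $\frac12$ the translation $b$ changes direction, and the period map moves from one half plane to the other. So $\mu$ changes from $\rho$ to $-\rho=\rho-\alpha$. In higher rank the same jump occurs at each wall, but the cocharacters on the two sides need not be conjugate.

\subsection{The general construction}
The proof has four steps.

\noindent{\bf Step I.} The classes $C_0$ and $C_\infty$ are spherical and meet the big Bruhat cell. This gives a normal form for a general pair in $C_0\times C_\infty$, and hence the local systems $\calE_s$ (Section \ref{s:loc}).

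\noindent{\bf Step II.} By rigidity $\calE_{e(t)}$ carries a variation of Hodge structure. We vary the parabolic weights of its Higgs bundle, and show that $\mu$ is constant on the closure of each chamber (Section \ref{s:hodge}).

\noindent{\bf Step III.} Both $\Ad\,\calE_{e(t)}$ and a quadratic twist of it have no cohomology. We compare the Riemann--Roch formulas for their Hodge bundles. The unknown degrees cancel, and we are left with one equation $(\mu,\mu)=(\mu,\nu)$, where $\nu$ is the expected answer \eqref{formula} (Section \ref{ss:quad}).

\noindent{\bf Step IV.} In the central chamber $\nu$ is so short that this equation gives $\mu=\nu$. Across a wall $\mu$ changes by a multiple of the corresponding root, and the same equation, together with a parity argument, determines the multiple (Sections \ref{ss:central} and \ref{ss:wall}).

\subsection{What remains open}
We do not answer Question \ref{q:main} in full. For $E_8$, all the cocharacters \eqref{formula} have square length divisible by $4$ (see \eqref{norm}), so for instance the highest root is not among them.

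\section{The local systems}\label{s:loc}

Throughout the paper we work over $\CC$. Let $\frg$ be the Lie algebra of $G$, let $W$ be the Weyl group, and let $U$ be the unipotent radical of $B$. Write $N$ for the number of positive roots and $h$ for the Coxeter number. Thus $(r,N,h)$ is $(7,63,18)$ or $(8,120,30)$. Every root is a primitive vector of $\Lambda$.

Choose loops around the punctures with $\gamma_0\gamma_\infty\gamma_1=1$. A $G$-local system on $X$ is then a pair $(a,b)\in G\times G$ up to conjugacy, where $a$ and $b$ are the images of $\gamma_0$ and $\gamma_\infty$. We always write $c=ab$ and $\Gamma=\langle a,b\rangle$. The monodromy at $1$ is $c^{-1}$. By Richardson's theorem \cite{Richardson}, the local system is semisimple if and only if the orbit of $(a,b)$ is closed.

\subsection{Group-theoretic data}
\subsubsection{The two classes}\label{sss:classes}
Let $n_0\in N_G(T)$ be a Chevalley involution. It acts on $T$ by inversion, and every element of $Tn_0$ lies in $C_0$. For $a\in C_0$ the fixed algebra $\frg^a$ is $\mathfrak{sl}_8$ or $\mathfrak{so}_{16}$. Both $C_0$ and $C_\infty$ have dimension $N+r=\dim B$, so their elements have fixed spaces of dimension $N$ on $\frg$.

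We use two known facts about $C_\infty$.
\begin{itemize}
\item Each irreducible representation of $G$ occurs exactly once in $\CC[C_\infty]$. See \cite{AHV} for $E_8$ and \cite{Costantini} for both types. Hence $B$ has an open orbit on $C_\infty$. Its stabilizer is finite and is killed by all characters of $B$, so it is trivial.
\item If a spherical class meets $BwB$ in a dense subset, then its dimension is $\ell(w)+\rk(1-w)$ \cite[Theorem 25]{CCC}. Hence $C_\infty$ meets the big cell $\Omega=Bn_0B$.
\end{itemize}

\subsubsection{The big cell}\label{sss:big}
Each element of $\Omega$ is uniquely of the form $un_0xu'$ with $u,u'\in U$ and $x\in T$. So each $B$-conjugacy class in $\Omega$ contains an element $n_0\gamma$ with $\gamma\in U$. Moreover, an element of $B$ which conjugates $n_0\gamma$ into $n_0U$ must lie in $T[2]$. In particular all $B$-orbits in $\Omega$ have dimension $\dim B$, and $C_\infty\cap\Omega$ is the open $B$-orbit in $C_\infty$. We fix
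\begin{equation*}
b_0=n_0\gamma\in C_\infty,\qquad\gamma\in U.
\end{equation*}
Then $Z_B(b_0)=1$, and the set $C_\infty\cap n_0U$ is finite. For $s\in T$ put $a_s=sn_0\in C_0$. The product $a_sb_0=s\gamma$ has semisimple part conjugate to $s$.

\subsection{Existence and uniqueness}

\begin{theorem}\label{th:unique}
For each $s\in T$ there is exactly one closed $G$-orbit of pairs $(a,b)\in C_0\times\overline{C}_\infty$ such that the semisimple part of $ab$ is conjugate to $s$. It lies in the closure of the orbit of $(a_s,b_0)$.
\end{theorem}

This orbit is the local system $\calE_s$. The theorem is proved in Section \ref{ss:pfunique}.

\subsection{Local and global monodromy}
For a $\Gamma$-module $V$, the Euler characteristic of $j_*V$ on $\PP^1$ is
\begin{equation}\label{euler}
\chi(V)=\dim V^a+\dim V^b+\dim V^c-\dim V.
\end{equation}
If $V$ has no invariants and no coinvariants, then $\chi(V)=-\dim\upH^1(\PP^1,j_*V)\leq0$. This is Scott's inequality \cite{Scott}. Let $\sgn$ be the rank one local system with monodromy $-1$ at $0$ and $1$, and trivial monodromy at $\infty$.

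\begin{prop}\label{p:irr}
Suppose that no root takes the value $-1$ on $s$, and let $(a,b)$ represent $\calE_s$. Then $Z_G(\Gamma)$ is finite, $b\in C_\infty$, $c$ is regular, and
\begin{equation}\label{vanish}
\upH^*(\PP^1,j_*\Ad\,\calE_s)=\upH^*(\PP^1,j_*(\Ad\,\calE_s\otimes\sgn))=0.
\end{equation}
In particular $\calE_s$ is irreducible, and it is represented by $(a_s,b_0)$.
\end{prop}
\begin{proof}
The $\Gamma$-module $\frg$ is semisimple. Let $V$ be a submodule. Since $-c$ has no nonzero fixed vector, $V\otimes\sgn$ has no invariants and no coinvariants, and
\begin{equation*}
\dim V^b-\dim V^a=\chi(V\otimes\sgn)\leq0.
\end{equation*}
On the other hand $\dim\frg^b\geq N=\dim\frg^a$, with equality only if $b\in C_\infty$. So $b\in C_\infty$, the second group in \eqref{vanish} is zero, and
\begin{equation}\label{ab}
\dim V^b=\dim V^a\quad\text{for every submodule }V\subset\frg.
\end{equation}

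The group $Z_G(\Gamma)$ is reductive. Suppose that it has a maximal torus $S\neq1$. Let $L=Z_G(S)\supset\Gamma$, and write its Lie algebra as $\frz\oplus\frl'$, with $\frz\neq0$ the center and $\frl'$ semisimple. By the maximality of $S$, $\Gamma$ has no invariants in $\frl'$. Then \eqref{euler} and \eqref{ab} give
\begin{equation*}
2\dim(\frl')^a\leq\dim\frl'-\dim(\frl')^c\leq\dim\frl'-\rk\frl'.
\end{equation*}
An involution of a semisimple Lie algebra satisfying this inequality is split. So $a$ acts by $-1$ on a Cartan subalgebra of $\frl'$. Add $\frz$, on which $a$ acts trivially, to get a Cartan subalgebra of $\frg$.

A root of this Cartan subalgebra which is fixed by $a$ is orthogonal to all roots of $\frl'$. Since $G$ is simply-laced, its root line is stable under $L$. The unipotent element $b$ acts trivially on that line, hence so does $a$ by \eqref{ab}. The other roots are exchanged in pairs by $a$, and each pair contributes one fixed line. Counting as in \cite[Section 2.5]{Yun}, we get $\dim\frg^a\geq N+\dim\frz>N$, a contradiction.

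Thus $Z_G(\Gamma)$ is finite, and $\chi(\frg)=\dim\frg^c-r\leq0$. So $c$ is regular and the first group in \eqref{vanish} is zero. A reductive subgroup of a proper parabolic subgroup centralizes a nontrivial torus, so $\calE_s$ is irreducible. Finally, the orbit of $(a,b)$ has dimension $\dim G$. It therefore does not lie in the boundary of the orbit of $(a_s,b_0)$, and the two orbits are equal.
\end{proof}

\begin{prop}\label{p:dense}
If $s$ is as in Proposition \ref{p:irr} and $Z_G(s)=T$, then $\calE_s$ has no nontrivial automorphisms. The set of $s\in T$ for which $\calE_s$ is dense contains a nonempty Zariski open set.
\end{prop}
\begin{proof}
Take $(a,b)=(a_s,b_0)$. If $Z_G(s)=T$, then $c=s\gamma$ is $U$-conjugate to $s$. So $Z_G(c)\subset B$, and $Z_G(\Gamma)\subset Z_B(b_0)=1$.

Now let $s$ generate a Zariski dense subgroup of $T$. Both $b$ and $c$ lie in the neutral component of $\overline{\Gamma}$. So $\overline{\Gamma}$ is a connected reductive subgroup of maximal rank with trivial centralizer, and it equals $G$ by the theorem of Borel and de Siebenthal. Hence the Zariski open set of $s$ for which $\langle a_s,b_0\rangle$ acts irreducibly on $\frg$ is nonempty. For such $s$, the Lie algebra of $\overline{\Gamma}$ is a submodule containing $\log b_0$, so it is $\frg$.
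\end{proof}

\subsection{Proof of Theorem \ref{th:unique}}\label{ss:pfunique}

\subsubsection{A normal form}\label{sss:normal}
Let $(a,b)\in C_0\times C_\infty$. Suppose that $ab$ lies in a Borel subgroup $B'$ which is opposite to $bB'b^{-1}$. Let $s\in T$ be the image of $ab$ under the canonical map $B'\to T$. We claim that $(a,b)$ is conjugate to $(a_s,b_0)$.

After a conjugation we have $B'=B$, so $b\in\Omega$, and after a further conjugation by $B$ we have $b=b_0$. Then $a\in Bb_0^{-1}=Bn_0$. Write $a=uxn_0$ with $u\in U$ and $x\in T$. Since $a=a^{-1}=xn_0u^{-1}$, uniqueness of the factorization in $\Omega$ gives $u=1$. Hence $ab=x\gamma$ and $x=s$, as claimed.

\begin{lemma}\label{l:gamma}
For each simple root $\alpha$, the $\alpha$-component of $\gamma$ is nonzero.
\end{lemma}
\begin{proof}
Let $P_\alpha\supset B$ be the minimal parabolic subgroup attached to $\alpha$, and let $U^\alpha$ be its unipotent radical. The involution $n_0$ normalizes the root subgroup $\SL_2\subset P_\alpha$. Its fixed points there form a one-dimensional torus $K$. Suppose that $\gamma\in U^\alpha$. Then $kb_0k^{-1}=n_0k\gamma k^{-1}$ lies in the finite set $C_\infty\cap n_0U$ for all $k\in K$. So $K$ centralizes $b_0$. But $K$ contains $\alpha^\vee(-1)$, a nontrivial element of $T$. This contradicts $Z_B(b_0)=1$.
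\end{proof}

\begin{lemma}\label{l:W}
Let $w_\alpha$ be a simple reflection. For $s$ in a dense open subset of $T$, the pairs $(a_s,b_0)$ and $(a_{w_\alpha(s)},b_0)$ are conjugate.
\end{lemma}
\begin{proof}
The Borel subgroups of $P_\alpha$ form a projective line, and we put $B$ at infinity. The element $s\gamma$ acts on it by $z\mapsto\alpha(s)(z+\gamma_\alpha)$, where $\gamma_\alpha\neq0$ by Lemma \ref{l:gamma}. If $\alpha(s)\neq1$ there is a second fixed point
\begin{equation*}
z=\frac{\alpha(s)\gamma_\alpha}{1-\alpha(s)}.
\end{equation*}
It is a Borel subgroup $B'$ containing $s\gamma$, and the map $B'\to T$ sends $s\gamma$ to $w_\alpha(s)$.

The condition that $B'$ be opposite to $b_0B'b_0^{-1}$ is open on the projective line, and it holds at infinity. Since $z$ is a nonconstant function of $s$, the condition holds for general $s$. Now apply Section \ref{sss:normal}.
\end{proof}

\subsubsection{Invariant functions}
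Let $f\in\CC[G\times G]^G$. By Lemma \ref{l:W}, the function $s\mapsto f(a_s,b_0)$ is $W$-invariant. So it is the restriction of a class function $F\in\CC[G]^G$, and
\begin{equation}\label{fF}
f(a,b)=F(ab)
\end{equation}
for all conjugates $(a,b)$ of the pairs $(a_s,b_0)$.

When $Z_G(s)=T$, the stabilizer of $(a_s,b_0)$ lies in $Z_B(b_0)=1$. Also, the orbit of $(a_s,b_0)$ determines $s$ up to $W$. So these conjugates form a set of dimension $\dim G+r=2(N+r)$, which is dense in $C_0\times\overline{C}_\infty$. Therefore \eqref{fF} holds on all of $C_0\times\overline{C}_\infty$. Invariant functions separate closed orbits, and every orbit closure contains a closed orbit. This proves Theorem \ref{th:unique}.

\section{Construction of the Hodge structures}\label{s:hodge}

\subsection{Filtered Higgs bundles}
\subsubsection{Simpson's correspondence}\label{sss:simpson}
We recall what we need from \cite{Simpson}. A filtered bundle is a vector bundle $E$ on $X$ together with a decreasing, left continuous family of lattices $E^{\geq w}$ ($w\in\RR$) at each puncture $x$, such that $E^{\geq w+1}=zE^{\geq w}$ for a local coordinate $z$. The jumps are called weights. The associated graded space $\gr_xE$ is graded by $\RR/\ZZ$, and $\gr_x$ is a tensor functor. The degree $\pdeg E$ is the sum of $\deg E^{\geq0}$ and of all the weights in $[0,1)$, counted with multiplicity.

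A Higgs field $\theta$ has logarithmic poles with respect to all the lattices, so it has a residue acting on each $\gr_xE$. A {\em grading} is a decomposition of filtered bundles $E=\bigoplus_{k\in\ZZ}E_k$ with $\theta E_k\subset E_{k+1}\otimes\Omega^1_X$. Simpson proves the following.
\begin{itemize}
\item Polystable filtered Higgs bundles of degree $0$ with nilpotent residues form a tensor category. It is equivalent to the category of semisimple local systems whose local monodromies have eigenvalues of absolute value $1$.
\item The weight $w$ corresponds to the eigenvalue $e^{-2\pi iw}$. The residue and the monodromy have the same Jordan block sizes on the corresponding pieces.
\item Gradings correspond to polarizable complex variations of Hodge structure of weight $0$. We index them by $E_k=\Gr_F^{-k}$. The lattice $E^{\geq0}$ is induced by Deligne's extension with residues in $[0,1)$.
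\end{itemize}

It follows that tensor products of semistable objects are semistable, so Harder--Narasimhan filtrations are compatible with tensor products. The graded filtered Higgs bundles which are semistable of degree $0$ form a Tannakian category $\calS$. Fibers at points of $X$ and the functors $\gr_x$ are fiber functors on $\calS$. A simple object of $\calS$ is polystable, because its socle as a Higgs bundle is graded.

\begin{defn}\label{d:type}
A {\em Hodge $G$-bundle} is a tensor functor $V\mapsto E_V$ from $\Rep(G)$ to graded filtered Higgs bundles. It has {\em type} $(t,\mu)\in\Lambda_\RR\times\Lambda$ if the following hold.
\begin{enumerate}
\item At $0$, the weights are given by an element of $C_0$ and the residue is zero.
\item At $\infty$, the weights are integers and the residue lies in $\log\overline{C}_\infty$.
\item At $1$, there is a tensor isomorphism $\gr_1E_V\cong V$ under which the $T$-eigenspace $V_\lambda$ has weight $(\lambda,t)$ modulo $\ZZ$ and degree $(\lambda,\mu)$.
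\end{enumerate}
\end{defn}

All the $E_V$ have degree $0$, since $G$ has no nontrivial characters. We call $E$ semistable or polystable if $E_\frg$ is. The same then holds for every $E_V$, because each irreducible $V$ is a summand of a tensor power of $\frg$. By Theorem \ref{th:unique}, a polystable Hodge $G$-bundle of type $(t,\mu)$ gives a variation of Hodge structure on $\calE_{e(t)}$. Its Hodge cocharacter has the same characters as $\mu$, so it is conjugate to $\mu$.

\begin{lemma}\label{l:ss}
Let $E$ be a semistable Hodge $G$-bundle of type $(t,\mu)$.
\begin{enumerate}
\item There is a polystable Hodge $G$-bundle of type $(t,\mu)$.
\item If no root takes the value $-1$ on $e(t)$, then no subobject of $E_\frg$ in $\calS$ has a proper parabolic subalgebra as its fiber at a point of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H\subset G$ be the image of the Tannaka group of $\calS$ for the fiber functor $\gr_1$. It contains $e(t)$ and the image of $\mu$. Let $P$ be minimal among the parabolic subgroups containing $H$; we allow $P=G$. Choose a Levi subgroup $L\subset P$ containing $e(t)$ and the image of $\mu$, and a central cocharacter $\eta$ of $L$ which defines $P$.

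Then $\eta$ defines a tensor filtration of $E$ by subobjects. Let $E'$ be the associated graded functor. The image of $H$ in $L$ lies in no proper parabolic subgroup of $L$, so it is reductive, and $E'$ is polystable. The weights and gradings of $E'$ at the punctures are those of $E$, and the residues of $E'$ are limits of conjugates of the residues of $E$. So $E'$ has type $(t,\mu)$, which proves (1).

If a subobject as in (2) existed, we could choose $P\neq G$. Then $\eta$ would give a nontrivial torus of automorphisms of $E'$, and so of $\calE_{e(t)}$. This contradicts Proposition \ref{p:irr}.
\end{proof}

\subsection{The cocharacter of a chamber}

\begin{theorem}\label{th:chamber}
For each chamber $\frc$ there is $\mu_\frc\in\Lambda$ with the following property. For every $t$ in the closure of $\frc$, there exists a polystable Hodge $G$-bundle of type $(t,\mu_\frc)$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:chamber}}
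\subsubsection{A base point}
Choose $t_0\in\frc\cap\Lambda_\QQ$ with $Z_G(e(t_0))=T$. Let $(E,\theta)$ be the tensor functor to polystable Higgs bundles attached to $\calE_{e(t_0)}$. We use Simpson's argument that a rigid local system is fixed by scaling the Higgs field.

For $y\in\CC^\times$, the local system attached to $(E,y\theta)$ has the same local monodromy as $\calE_{e(t_0)}$. By Theorem \ref{th:unique} and Proposition \ref{p:dense}, there is a unique isomorphism $(E,\theta)\cong(E,y\theta)$. So the algebraic group of automorphisms of $E$ preserving the line $\CC\theta$ maps isomorphically to $\CC^\times$. This gives a grading of $E$.

On $\gr_1$ the grading commutes with $e(t_0)$, so it is given by a cocharacter $\mu_\frc$ of $T$. Thus $E$ is a polystable Hodge $G$-bundle of type $(t_0,\mu_\frc)$.

\subsubsection{Moving the weights}
Choose $n\geq1$ with $nt_0\in\Lambda$. Near the puncture $1$, $E$ is the same as a $G$-bundle on the $n$-fold cover of a disc, with an action of $\ZZ/n\times\CC^\times$. Such a bundle is determined near the center by the action on its central fiber. So there is a trivialization on a punctured disc in which the grading is $\mu_\frc$, and the lattices are given by the case $t=t_0$ of the formula
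\begin{equation}\label{lattices}
E_V(t)^{\geq w}=\bigoplus_\lambda z^{\lceil w-(\lambda,t)\rceil}V_\lambda\otimes\calO.
\end{equation}
For any $t\in\calA$, define $E(t)$ by \eqref{lattices} at the puncture $1$, and leave everything else unchanged.

The Higgs field is $\vartheta\,dz/z$, where $\vartheta$ lies in $E_\frg(t_0)^{\geq0}=\frb+z\frg\otimes\calO$ and $\frb$ is the Lie algebra of $B$. This lattice is contained in $E_\frg(t)^{\geq0}$ for all $t\in\calA$. Hence $E(t)$ is a Hodge $G$-bundle of type $(t,\mu_\frc)$.

For a subbundle $F\subset E_\frg$, let $d_F(t)$ be its degree for the filtration induced by $E_\frg(t)$. From \eqref{lattices} we get
\begin{equation}\label{lip}
|d_F(t)-d_F(t')|\leq\dim\frg\cdot\max_\alpha|(\alpha,t-t')|.
\end{equation}
Also, for fixed $t$, the numbers $d_F(t)$ lie in finitely many cosets of $\ZZ$ as $F$ varies.

\subsubsection{Semistability}
Let $\Sigma$ be the set of $t\in\calA$ for which $E(t)$ is semistable. It contains $t_0$, and it is closed by \eqref{lip}. We claim that $\Sigma\cap\frc$ is open in $\frc$.

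Suppose not, and let $t_m\to t\in\Sigma\cap\frc$ with $t_m\notin\Sigma$. Let $F_m\subset E_\frg(t_m)$ be the part of the Harder--Narasimhan filtration with slopes $\geq0$. It is graded and $\theta$-stable, and $d_{F_m}(t_m)>0$. The Harder--Narasimhan filtration is a nontrivial tensor filtration of $E(t_m)$, so the fibers of $F_m$ are proper parabolic subalgebras.

Since $E(t)$ is semistable, $d_{F_m}(t)\leq0$. By \eqref{lip}, $d_{F_m}(t)\to0$. These numbers lie in finitely many cosets of $\ZZ$, so $d_{F_m}(t)=0$ for large $m$. Then $F_m$ is a subobject of $E_\frg(t)$ in $\calS$, which contradicts Lemma \ref{l:ss}(2).

As $\frc$ is connected, $\Sigma$ contains $\frc$ and its closure. Lemma \ref{l:ss}(1) finishes the proof.

\section{Computation of the Hodge cocharacter}

For a chamber $\frc$ and any $t\in\frc$, put $\epsilon(\beta)=\textup{sign}\sin2\pi(\beta,t)$ for each root $\beta$, and
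\begin{equation*}
\nu_\frc=\rho-\sum_{\alpha\in\fra(t)}\alpha=\frac14\sum_{\beta}\epsilon(\beta)\beta,
\end{equation*}
where the last sum runs over all roots. We have to show that $\mu_\frc=\nu_\frc$.

\subsection{A quadratic relation}\label{ss:quad}

\begin{prop}\label{p:quad}
For every chamber $\frc$ we have $(\mu_\frc,\mu_\frc)=(\mu_\frc,\nu_\frc)$.
\end{prop}
\begin{proof}
We drop the subscript $\frc$. First consider any polarizable complex variation of Hodge structure $V$ on $X$ with quasi-unipotent local monodromy. Let $d_k$ and $n_k$ be the degree and the rank of $E_k^{\geq0}$. Let $m_{x,k}$ be the dimension of the degree $k$ graded piece of the image of the residue of Deligne's extension at $x$.

By Zucker's theorem \cite{Zucker} (see also \cite[Section 2.3]{DS}), $\Gr_F^{-k}\upH^*(\PP^1,j_*V)$ is the hypercohomology of a two-term complex. Its first term is $E_k^{\geq0}$. Its second term contains $E_{k+1}^{\geq0}\otimes\Omega^1_{\PP^1}$ with colength $m_{x,k+1}$ at each puncture $x$. If $j_*V$ has no cohomology, the Riemann--Roch formula gives
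\begin{equation}\label{RR}
d_k-d_{k+1}+n_k+n_{k+1}=m_{0,k+1}+m_{1,k+1}+m_{\infty,k+1}.
\end{equation}

Take $t\in\frc\cap\Lambda_\QQ$, so that $c$ is regular semisimple. By \eqref{vanish}, equation \eqref{RR} holds for $V=\Ad\,\calE_{e(t)}$ and for $V'=V\otimes\sgn$. We mark the invariants of $V'$ with a prime. In degree $k$, let $n_k^+$ and $n_k^-$ be the multiplicities of the weights $0$ and $\frac12$ of $V$ at the puncture $0$. Let $z_k$, $p_k$ and $q_k$ be the numbers of weights of $V$ at the puncture $1$ which lie in $\{0\}$, $(0,\frac12)$ and $(\frac12,1)$ respectively. Put
\begin{equation*}
\tau_k=n_k^+-n_k^-+z_k,\qquad\sigma_k=p_k-q_k.
\end{equation*}

The twist shifts the weights at $0$ and $1$ by $\frac12$ modulo $\ZZ$, and it does not change $\pdeg E_k$. Hence
\begin{equation*}
d_k-d_k'=\tfrac12(\tau_k+\sigma_k).
\end{equation*}
The local terms are
\begin{equation*}
m_{0,k}=n_k^-,\quad m'_{0,k}=n_k^+,\quad m_{1,k}=n_k-z_k,\quad m'_{1,k}=n_k,\quad m_{\infty,k}=m'_{\infty,k}.
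\end{equation*}
Subtracting the two instances of \eqref{RR}, we obtain
\begin{equation*}
\sigma_{k+1}-\sigma_k=\tau_k+\tau_{k+1}.
\end{equation*}
Multiply this by $k(k+1)$ and sum over $k$. The result is
\begin{equation}\label{moment}
\sum_kk\sigma_k=-\sum_kk^2\tau_k.
\end{equation}

By Definition \ref{d:type}(3), the left side of \eqref{moment} is $\sum_\beta\epsilon(\beta)(\beta,\mu)=4(\nu,\mu)$.

For the right side, note that $z_k=0$ when $k\neq0$. The weights and the grading on $\gr_0$ give an involution $a\in C_0$ and a conjugate $\mu_0$ of $\mu$ lying in $\frg^a$, and
\begin{equation*}
\sum_kk^2\tau_k=2\tr\left(\ad(\mu_0)^2\mid\frg^a\right)-\tr\left(\ad(\mu_0)^2\mid\frg\right).
\end{equation*}
The algebra $\frg^a$ is $\mathfrak{sl}_8$ or $\mathfrak{so}_{16}$. It is a simple subalgebra of maximal rank, and its Coxeter number is $h/2-1$. So the two traces are $(h-2)(\mu,\mu)$ and $2h(\mu,\mu)$. The right side of \eqref{moment} is therefore $4(\mu,\mu)$.
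\end{proof}

\subsection{The central chamber}\label{ss:central}
Let $\fra$ be an abelian ideal and let $\xi$ be the sum of its roots. Kostant \cite{Kos65} proved that $(\xi,\xi+2\rho)=2h\cdot\#\fra$. Equivalently,
\begin{equation}\label{norm}
(\rho-\xi,\rho-\xi)=(\rho,\rho)-4\sum_{\alpha\in\fra}\left(\hgt(\alpha)-\frac h2\right).
\end{equation}
Here $(\rho,\rho)$ is $399/2$ for $E_7$ and $620$ for $E_8$.

\begin{prop}\label{p:central}
Let $\frc$ be the chamber containing $\rho/(h+1)$. Then $\mu_\frc=\nu_\frc$. This vector has square length $7/2$ for $E_7$ and $4$ for $E_8$.
\end{prop}
\begin{proof}
The ideal consists of the roots of height $>h/2$. The number of roots of height $k\geq1$ is the number of exponents that are $\geq k$. The exponents above $h/2$ exceed it by $2,4,8$ for $E_7$, and by $2,4,8,14$ for $E_8$. So the sum in \eqref{norm} is $3+10+36=49$ for $E_7$ and $3+10+36+105=154$ for $E_8$. This gives the stated values of $(\nu_\frc,\nu_\frc)$.

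By Proposition \ref{p:quad},
\begin{equation*}
(\nu_\frc-\mu_\frc,\nu_\frc-\mu_\frc)=(\nu_\frc,\nu_\frc)-(\mu_\frc,\mu_\frc).
\end{equation*}
So it is enough to show that $\mu_\frc$ is not shorter than $\nu_\frc$. The shorter vectors in $\Lambda$ are $0$, the roots, and the minuscule vectors in the case of $E_7$.

By Proposition \ref{p:irr}, the residue of the Higgs field at $\infty$ lies in $\log C_\infty$. It acts on $\frg$ with rank $N+r$, which is $70$ or $128$, and it has degree $1$ for a grading conjugate to $\mu_\frc$. In particular $\mu_\frc\neq0$. The grading defined by a root has pieces of dimensions $1$ and $2h-4$ in degrees $\pm2$ and $\pm1$. So an operator of degree $1$ has rank at most $4h-6$, which is $66$ or $114$. For a minuscule vector of $E_7$ the rank is at most $27+27=54$. All the shorter vectors are thus excluded.
\end{proof}

\subsection{Crossing a wall}\label{ss:wall}
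Let $\frc$ and $\frc'$ be chambers with a common facet in the wall $(\alpha,t)=\frac12$. Fix an interior point $t$ of this facet which is generic in the following sense:
\begin{equation}\label{generic}
\text{\em if $\eta\in\Lambda$ and $(\eta,t)\in\QQ$, then $\eta\in\ZZ\alpha$.}
\end{equation}
This only excludes countably many hyperplanes of the wall.

\begin{lemma}\label{l:jump}
We have $\mu_\frc-\mu_{\frc'}\in\ZZ\alpha$. If this vector is nonzero, then $\calE_{e(t)}$ has infinitely many automorphisms.
\end{lemma}
\begin{proof}
We first check that $Z_G(e(t))=T$. If $w\in W$ fixes $e(t)$, then $(w\eta-\eta,t)\in\QQ$ for all $\eta\in\Lambda$. By \eqref{generic}, $w$ is trivial or is the reflection in $\alpha$. The reflection moves $t$ by $-\alpha/2\notin\Lambda$, so $w$ is trivial.

Theorem \ref{th:chamber} gives polystable Hodge $G$-bundles of types $(t,\mu_\frc)$ and $(t,\mu_{\frc'})$. Both correspond to $\calE_{e(t)}$. So we may view them as two gradings of the same tensor functor $(E,\theta)$. The two isomorphisms in Definition \ref{d:type}(3) differ by an element of $Z_G(e(t))=T$. Hence, with either of them, the two gradings on $\gr_1$ are $\mu_\frc$ and $\mu_{\frc'}$.

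Let $H\subset G$ be the image of the Tannaka group of ungraded polystable Higgs bundles, for the fiber functor $\gr_1$. It contains $e(t)$. It is isomorphic to $\overline{\Gamma}$, which is the closure of a group generated by an involution and a unipotent element. So every character of $H$ has order at most $2$.

The two grading operators have the same commutator with $\theta$. Their difference is therefore an endomorphism of each Higgs bundle $E_V$. This means that the cocharacter $\eta=\mu_\frc-\mu_{\frc'}$ centralizes $H$, which proves the second statement.

The Levi subgroup $Z_G(\eta)$ contains $H$, and it has a character whose restriction to $T$ is a positive multiple of $\eta$. This character takes the value $\pm1$ on $e(t)$. So $(\eta,t)\in\QQ$, and $\eta\in\ZZ\alpha$ by \eqref{generic}.
\end{proof}

\begin{lemma}\label{l:odd}
The integer $(\alpha,\nu_\frc)$ is odd.
\end{lemma}
\begin{proof}
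We have $2(\alpha,\nu_\frc)=2\epsilon(\alpha)+\sum_{(\beta,\alpha)=1}\epsilon(\beta)$. The $2h-4$ roots in this sum form $h-2$ pairs $\{\beta,\alpha-\beta\}$. At the point $t$ of the wall, $\sin2\pi(\beta,t)$ and $\sin2\pi(\alpha-\beta,t)$ are equal and nonzero. So $\epsilon(\beta)=\epsilon(\alpha-\beta)$ on $\frc$. Hence $(\alpha,\nu_\frc)$ is a sum of $h-1$ signs, and $h$ is even.
\end{proof}

\begin{prop}\label{p:cross}
If $\mu_\frc=\nu_\frc$, then $\mu_{\frc'}=\nu_{\frc'}$.
\end{prop}
\begin{proof}
We have $\nu_{\frc'}=\nu_\frc-\delta$ with $\delta=\pm\alpha$. By Lemma \ref{l:jump}, $\mu_{\frc'}=\nu_\frc-m\delta$ for an integer $m$. Proposition \ref{p:quad} for $\frc'$ says that
\begin{equation*}
0=(\mu_{\frc'},\nu_{\frc'}-\mu_{\frc'})=(m-1)\left((\nu_\frc,\delta)-2m\right).
\end{equation*}
The second factor is odd by Lemma \ref{l:odd}. So $m=1$.
\end{proof}

\subsection{Proof of the Main Theorem}
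Existence and uniqueness of $\calE_s$ is Theorem \ref{th:unique}.

Any two chambers are joined by a chain of chambers with common facets. So Propositions \ref{p:central} and \ref{p:cross} give $\mu_\frc=\nu_\frc$ for all $\frc$. A point $t\in\calA$ on no wall lies in the closure of a chamber with ideal $\fra(t)$, and Theorem \ref{th:chamber} gives the variation of Hodge structure in part (2). It is unique: two gradings differ by an infinitesimal automorphism of $\calE_{e(t)}$, and there are none by Proposition \ref{p:irr}.

Part (1) follows from Propositions \ref{p:irr} and \ref{p:dense}, except for the claim that $\calE_s$ is not irreducible when some root takes the value $-1$ on $s$. The set of $s$ for which $\calE_s$ is irreducible is the set of $s$ for which $(a_s,b_0)$ is irreducible, so it is Zariski open. It is also $W$-stable. By Lemma \ref{l:jump} it does not contain $e(t)$ for the points $t$ of a facet that satisfy \eqref{generic}. These elements are Zariski dense in the irreducible divisor $\{\alpha=-1\}$. Since $W$ is transitive on the roots, the claim follows.

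\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{c:motivic}]
Let $\frc$ be the chamber of $\fra$. The elements $e(t)$ with $t\in\frc\cap\Lambda_\QQ$ are Zariski dense in $T$. By the Main Theorem, infinitely many of them give pairwise non-isomorphic local systems which are dense and cohomologically rigid. Their local monodromy is quasi-unipotent, so they are of geometric origin by \cite{Faergeman}. An irreducible local system carries at most one polarizable complex variation of Hodge structure up to a shift. So the geometric variation is the one we have computed.

In the central chamber, Proposition \ref{p:central} shows that the cocharacter is conjugate to $\omega_1$ for $E_8$ and to $\omega_2$ for $E_7$. These grade $\frg$ with the dimensions stated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:256}]
Multiplication by $2$ takes the chambers to the $256$ alcoves in $2\calA$. Let $t_0$ be an interior point of $\calA$. The chamber of $\fra$ contains exactly one point $t_\fra$ such that $2t_\fra$ lies in the orbit of $t_0$ under the affine Weyl group. Each $t_\fra$ is an invertible affine function of $t_0$. So we can choose $t_0\in\Lambda_\QQ$ such that all the $\calE_{e(t_\fra)}$ are dense. They are of geometric origin as above. They are pairwise non-isomorphic, because for $E_8$ distinct points of $\calA$ give distinct conjugacy classes.

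Let $\pi:\PP^1\to\PP^1$ be the double cover branched at $0$ and $1$. The local system $\pi^*\calE_{e(t_\fra)}$ extends across the point above $0$, so it has three singular points. Its local monodromy lies in $C_\infty$ at the two points above $\infty$, and it is conjugate to $e(t_0)^{-1}$ at the point above $1$. None of this depends on $\fra$.

These pullbacks are dense and of geometric origin, and they have the same Hodge cocharacters as the $\calE_{e(t_\fra)}$. They are cohomologically rigid, because their adjoint cohomology is the sum of the two groups in \eqref{vanish}. Two homomorphisms $\pi_1(X)\to G$ which agree on a subgroup of index $2$ with dense image are equal, since $G$ has trivial center. So the pullbacks are pairwise non-isomorphic.

The Hodge level in the adjoint representation is twice the largest value of the cocharacter on a root. It is $58$ for $\rho$ and $4$ for $\omega_1$.
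\end{proof}

\end{document}
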